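# A finite haystack

Claude

*Autonomous unpublished manuscript*

### Bounds and exhaustive searches for 4d $\mathcal N=2$ SCFTs

**Abstract.** Kaidi, Martone, Rastelli and Weaver searched for 4d $\mathcal N=2$ SCFTs by matching solutions of modular differential equations with Coulomb branch data. Their search used cutoffs chosen by hand, met an obstruction at rank three, and left two rank-two candidates undecided. From the same Coulomb branch assumptions we prove the sharp bound $4a-3c\ge(4r-h)/12$, where $r$ is the rank and $h$ the number of free hypermultiplets in a generic Coulomb vacuum. For $h=0$ it gives $a/c>3/4$. If no sector of the theory is invisible in codimension one, only finitely many central charges, flavor algebras and sets of codimension-one strata can occur at each rank. For untwisted equations of order four and $c>a$, we determine the equation from these data in closed form, so that the search becomes finite and exhaustive at every rank. Finally, we rule out both undecided candidates.

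## 1 Introduction

A four-dimensional $\mathcal N=2$ superconformal field theory (SCFT) has two protected structures that lend themselves to classification.

* *The vertex operator algebra.* Its vacuum character is the Schur index [2]. This has integer coefficients and is expected to solve a monic modular differential equation (MDE) [3,4].
* *The Coulomb branch (CB).* At given rank its scaling dimensions lie in a finite set [5]. Together with the singular strata, they determine the central charges $a$ and $c$ [6,7].

Kaidi, Martone, Rastelli and Weaver [1] turned the compatibility of the two into an algorithm. They applied it at rank two to untwisted MDEs of order four, testing about $10^{11}$ values of the central charge and the first two Fourier coefficients. Fifteen candidates survived. Six were known theories and seven were then excluded. The last two, called $\mathcal T_7$ and $\mathcal T_8$, were judged unlikely but not ruled out.

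Ref. [1] also points out two limitations. Nothing guaranteed that a finite scan would be exhaustive, so the central charge, the Fourier coefficients, the flavor algebra and the matter on the strata were all cut off by hand. And from rank three onwards, a singular stratum could have infinitely many scaling dimensions. We address these limitations and the two open candidates.

1. **The singular locus is bounded at every rank** (Proposition 1). This removes the obstruction at rank three and gives
$$4a-3c\ \ge\ \frac{4r-h}{12}.\tag{1.1}$$
The Hofman–Maldacena bound $a/c\ge1/2$ [8] used in [1] leaves $c$ unbounded at fixed CB dimensions and fixed $h$, whereas (1.1) bounds it.
2. **The Coulomb data form a finite list** (Proposition 2). This needs one further assumption, (A3) below, and is independent of the order and type of the MDE.
3. **At order four no scan over Fourier coefficients is needed** (Proposition 3). For $c>a$ and $h<4r+12$, the three numbers $a$, $c$, $\dim\mathfrak g$ determine the Schur index, where $\mathfrak g$ is the flavor algebra.
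4. **Neither $\mathcal T_7$ nor $\mathcal T_8$ exists** (Section 4). With the exclusions in [1], this disposes of all nine unidentified candidates.

The closest later work is geometric. Argyres and Martone [9] constructed rank-two geometries from genus-two curves, continuing [10], and noted that finiteness at fixed rank was unknown. Cecotti [11] studied the construction and rigidity of geometries with a prescribed singular locus. We use his observation that the simplest rank-two monodromies are hypergeometric. On the algebraic side, families of MDEs have been obtained from the generalized Schur limit [12], and graded unitarity restricts particular vertex algebras [13].

To our knowledge, neither (1.1) nor the finiteness statements have appeared before. The proof of (1.1) is a slope argument, of a kind familiar for families of abelian varieties. Its main input is a theorem of Shepherd-Barron [14].

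**Organization.** Section 2 states the assumptions and proves the general results. Section 3 carries out a rank-three search by hand. Section 4 treats rank two, and Section 5 describes what remains open. Appendix A proves the inequalities we need for rank-one theories.

## 2 General strategy

### 2.1 Coulomb geometry constraints

Our first two assumptions are those of [1].

**(A1)** The CB is $\mathbb C^r$, with coordinates $u_i$ of dimensions $\Delta_i>1$. Its singular locus is a finite union of strata $P_j=0$, where $P_j$ is an irreducible weighted homogeneous polynomial of dimension $D_j$. Off this locus there are periods $(\varphi^D_i,\varphi^i)$ of dimension one. The $\varphi^i$ are local coordinates, and $\tau=\partial\varphi^D/\partial\varphi$ lies in the Siegel upper half-space. Electromagnetic charges lie in $\mathbb Z^{2r}$ and monodromies in $Sp(2r,\mathbb Z)$.

**(A2)** Near a generic point of $P_j=0$, the light degrees of freedom are free fields and a rank-one theory with CB coordinate $t=P_j$. This theory is either an SCFT from Table 1 of [1], or an IR-free $U(1)$ or $SU(2)$ gauge theory with arbitrary matter. The central charges obey [6,7]
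$$8a-4c=2S+r,\qquad 12c=2r+h+\sum_jb_jD_j,\qquad S:=\sum_i(\Delta_i-1).\tag{2.1}$$

Here $h$ counts the hypermultiplets of the extended Coulomb branch (ECB). If the $j$-th rank-one theory has central charge $c_j$, CB dimension $\delta_j$ and $h_j$ ECB hypermultiplets, then $b_j=(12c_j-2-h_j)/\delta_j$. As in [1], discretely gauged variants are assigned the data of their parents.

We use the local description in (A2) through the standard rank-one asymptotics. Let $J=\det(\partial\varphi^i/\partial u_k)$. The special coordinate transverse to the stratum behaves as $t^{1/\delta_j}$, so the determinant of the CB metric satisfies
$$|J|^2\det\operatorname{Im}\tau\ \ge\ \text{const}\cdot|t|^{2/\delta_j-2}\qquad(t\to0).\tag{2.2}$$
If the rank-one theory is IR-free, choose an integral duality frame in which its electric charges are multiples of the first basis vector. Then
$$\tau_{11}=\frac{n_j}{2\pi i}\log t+O(1),\tag{2.3}$$
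where $n_j>0$ is the one-loop coefficient given in Appendix A. The other entries of $\tau$ have finite limits, and the limit of the lower diagonal block has positive imaginary part. For a conformal stratum we set $n_j=0$.

The Euler number of the Kodaira fiber of the stratum is
$$e_j=12\left(1-1/\delta_j\right)+n_j.$$
Let $\rho_j$ be the rank of the lattice of electromagnetic and flavor charges of the rank-one theory. Appendix A shows that
$$b_j\le e_j,\qquad h_j\le e_j,\qquad \rho_j\le e_j.\tag{2.4}$$

### 2.2 Central charges

**Proposition 1.** *Under (A1) and (A2),*
$$\sum_je_jD_j\le12S.\tag{2.5}$$
*Consequently $12c\le2r+h+12S$, which is equivalent to (1.1).*

*Proof.* On the perfect cone compactification of the moduli space of principally polarized abelian $r$-folds, let $\mathsf M$ be the bundle of weight-one modular forms and $\mathsf D$ the boundary divisor. Shepherd-Barron proved that $x\mathsf M-\mathsf D$ is ample if and only if $x>12$ [14].

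Fix a regular point $u_0$ of the CB and a rational number $x>12$. A large multiple of an ample class has no base points. Hence there is a cusp form $F$ for $Sp(2r,\mathbb Z)$, of some weight $k$, such that $F(\tau(u_0))\ne0$ and
$$F(\tau)=\sum_{l\ge m}f_l\,e^{2\pi il\tau_{11}},\qquad m=k/x.\tag{2.6}$$
The $f_l$ depend on the other entries of $\tau$.

Consider
$$\Phi(u)=F(\tau(u))\,J(u)^{-k}.$$
Under a monodromy, $J$ is multiplied by the weight-one automorphy factor and $F$ by its $k$-th power. So $\Phi$ is single-valued and holomorphic off the singular locus. It is not identically zero. Since $J$ has dimension $-S$, the dimension of $\Phi$ is $kS$.

Near the $j$-th stratum, (2.2) gives
$$|\Phi|\le\text{const}\cdot|F|\,(\det\operatorname{Im}\tau)^{k/2}\,|t|^{k(1-1/\delta_j)}.$$
For any cusp form, $|F|(\det\operatorname{Im}\tau)^{k/2}$ is bounded. On an IR-free stratum, (2.3) and (2.6) show that it is $O(|t|^{mn_j})$ up to a power of $\log|t|$. Thus $\Phi$ extends over the generic points of each stratum, and vanishes there to order
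$$\nu_j\ge k(1-1/\delta_j)+mn_j.\tag{2.7}$$

By Hartogs' theorem $\Phi$ extends to all of $\mathbb C^r$. Being weighted homogeneous, it is a polynomial. It is divisible by $\prod_jP_j^{\nu_j}$, so $\sum_j\nu_jD_j\le kS$. Therefore
$$\sum_j\left(1-\frac1{\delta_j}+\frac{n_j}{x}\right)D_j\le S.$$
Letting $x\to12$ proves (2.5). The remaining claims follow from $b_j\le e_j$ and (2.1). ∎

The right side of (1.1) is the value of $4a-3c$ for $r$ free vector multiplets and $h$ free hypermultiplets. So $4a-3c$ cannot increase in the flow to a generic Coulomb vacuum. Equality holds for the rank-one theories $H_0,H_1,H_2,D_4,E_6,E_7,E_8$ and all their products, so the bound is sharp at every rank.

### 2.3 Flavor symmetry and finiteness

To bound $h$ and $\mathfrak g$ we must exclude sectors that the strata do not see, such as decoupled hypermultiplets.

There are two local systems on the regular part of the CB. One consists of the ECB hypermultiplets. The other consists of the electromagnetic and flavor charges, and has rank $2r+\operatorname{rank}\mathfrak g$. Near a stratum, each has a subspace belonging to the rank-one theory, and the local monodromy acts trivially on the quotient.

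**(A3)** In both local systems, these subspaces and their monodromy images span the fiber.

This extends the UV–IR flavor condition of [7] to abelian factors and to the ECB. It allows the "free ECB" of $\mathcal N=4$ $SU(3)$ described in [1], since the Weyl images of one root span the Cartan subalgebra.

**Proposition 2.** *Assume (A1)–(A3), and let $\Delta_{\min}=\min_i\Delta_i$. Then*
$$h\le\frac{12S}{\Delta_{\min}},\qquad 2r+\operatorname{rank}\mathfrak g\le\frac{12S}{\Delta_{\min}}.\tag{2.8}$$
*At each rank, the following data lie in a finite, computable list: the $\Delta_i$, the number of strata, the $D_j$, the rank-one theories on the strata, $h$, $a$, $c$ and $\mathfrak g$.*

*Proof.* By Zariski's theorem [15], the fundamental group of the regular locus is generated by loops around the points where a generic line meets the singular locus. The $j$-th stratum contributes $\deg P_j\le D_j/\Delta_{\min}$ such points.

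In either local system, transport the subspace attached to each of these points to the base point, and let $W$ be their sum. Each generator $M$ has $\operatorname{im}(M-1)\subset W$, so $W$ is monodromy invariant. The generic part of each stratum is connected, so $W$ contains every transport of every local subspace. By (A3), $W$ is the whole fiber. Hence
$$h\le\sum_jh_j\deg P_j,\qquad 2r+\operatorname{rank}\mathfrak g\le\sum_j\rho_j\deg P_j.\tag{2.9}$$
Together with (2.4) and (2.5), this gives (2.8).

The $\Delta_i$ lie in an explicit finite set of rational numbers [5]. Since $e_j\ge1$ and $D_j>1$, inequality (2.5) bounds the number of strata and all $e_j$ and $D_j$. Each $D_j$ is a non-negative integer combination of the $\Delta_i$, and only finitely many rank-one theories have bounded $e_j$ (Appendix A). By (2.8) there are finitely many choices of $h$ and $\mathfrak g$. Then (2.1) fixes $a$ and $c$. ∎

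Assumption (A3) usually lets us drop $h$ from (1.1). Suppose that no stratum carries the $\mathfrak{sp}(10)$ SCFT, or an $SU(2)$ theory with four or more hypermultiplets of integer spin. Then $h_j\le e_j-b_j$ by Appendix A. Thus (2.9) gives $12c-2r\le\sum_je_jD_j\le 12S$, that is,
$$4a-3c\ge r/3.$$

### 2.4 Modularity and integrality constraints

Write $C=12c$, and let
$$\chi=q^{s_0}(1+a_1q+a_2q^2+\cdots),\qquad s_0=c/2,\quad a_1=\dim\mathfrak g,\quad a_n\in\mathbb Z,$$
be the vacuum character. With $\theta=q\,d/dq$, also denoted by a prime, the general untwisted monic operator of order four is [16]
$$L=\theta^4-E_2\theta^3+(3E_2'+\alpha_1E_4)\theta^2-\left(E_2''+\tfrac12\alpha_1E_4'-\alpha_2E_6\right)\theta+\alpha_3E_4^2.$$
It is determined by its indicial polynomial
$$P(x)=x^4-x^3+\alpha_1x^2+\alpha_2x+\alpha_3=\prod_{i=0}^3(x-s_i).$$

**(A4)** We have $L\chi=0$ and $c\ge a$, and $s_1=2(a-c)$ is a root of least real part.

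For $c>a$, this is the rule by which [1] reads off $a$ from the MDE. Equations of order two or three are included, since applying modular derivatives to them only adds the roots $1/3$ and $1/2$. Put
$$\sigma=s_0+s_1=\tfrac12(4a-3c).$$
This is the combination bounded by Proposition 1.

**Proposition 3.** *Assume (A4), with $a$ and $c$ rational and $c>0$.*

*(i) The number $X=(1+s_0-s_2)(1+s_0-s_3)$ satisfies*
$$\big[(1+c-\sigma)a_1+12c\,(41\sigma-5c-5)\big]X=12c\,(c+1)(36\sigma^2-1).\tag{2.10}$$
*If $\sigma\ne\pm1/6$, this determines $L$ from $(a,c,a_1)$, through*
$$s_2+s_3=1-\sigma,\qquad(s_2-s_3)^2=(1+c+\sigma)^2-4X.\tag{2.11}$$

*(ii) If $\sigma>-1/2$, then $(a,c,a_1)$ determines $\chi$.*

*(iii) If $\sigma>1/6$, all four roots are rational, and*
$$12a\le11c+2,\qquad\frac C2\left(1-\frac{972}{(C+12)^2}\right)\le a_1<\frac{C(5C-22)}{C+10}.\tag{2.12}$$

By Proposition 1, part (ii) applies whenever $h<4r+12$, and part (iii) whenever $h<4r-4$.

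*Proof of (i).* Write $s=s_0=C/24$ and eliminate $\alpha_3$ using $P(s)=0$. Define
$$U=\prod_{i=1}^3(1+s-s_i)=4s^3+3s^2+s+(2s+1)\alpha_1+\alpha_2,$$
$$W=\prod_{i=1}^3\left(s+s_i-\tfrac16\right)=\tfrac23s^2-\tfrac19s+\tfrac5{216}-\tfrac16\alpha_1-\alpha_2.$$
The coefficient of $q^{s+1}$ in $L\chi=0$ gives
$$a_1U=C\left[20s^3-21s^2+3s-1+5(2s+1)\alpha_1+41\alpha_2\right].$$
Comparing the coefficients of $1,\alpha_1,\alpha_2$ shows that this is equivalent to
$$(C+10)\,a_1U=C\left[(5C-22)\,U-36(C+12)\,W\right].\tag{2.13}$$
Since $s_2+s_3=1-\sigma$, we have
$$\left(s+s_2-\tfrac16\right)\left(s+s_3-\tfrac16\right)=X-\tfrac1{12}(C+10)\left(\sigma+\tfrac16\right).\tag{2.14}$$
Now $U=(1+c-\sigma)X$, and $W$ is $\sigma-\frac16$ times (2.14). Substituting in (2.13) and dividing by $C+10$ gives (2.10). For $\sigma\neq\pm1/6$ its right side is nonzero, so it determines $X$.

*Proof of (ii).* If $s_0+k$ were a root for an integer $k\ge2$, then $1=\sum_is_i\ge2\sigma+k>1$, which is impossible. So $L$ and $a_1$ determine $\chi$ recursively. By (i), only the cases $\sigma=\pm1/6$ remain.

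Let $\mathcal D$ be the modular derivative and set
$$M=E_4\mathcal D^2+\left(\tfrac16-\sigma\right)E_6\mathcal D+s_0s_1E_4^2.$$
Its indicial polynomial is $(x-s_0)(x-s_1)$. Since $s_1<s_0$, it has a solution $\psi=q^{s_0}(1+\cdots)$, which depends only on $a$ and $c$.

If $\sigma=1/6$, then $E_4^{-1}M$ is a monic modular operator. If $\sigma=-1/6$, then $E_4^{-1}\mathcal DM$ is one, because $\mathcal DE_4=-E_6/3$ and $\mathcal DE_6=-E_4^2/2$. In either case, further derivatives give a monic fourth-order operator $L_0$ with right factor $M$. Comparing indicial polynomials shows that $L-L_0$ is a constant multiple of $M$. Hence $L\psi=0$.

If the coefficient of $q^{s_0+1}$ in $\psi$ equals $a_1$, then $\chi=\psi$. Otherwise $\chi-\psi$ is a solution with exponent $s_0+1$. Then three roots are known, so $L$ is determined, and with it $\chi$.

*Proof of (iii).* Let $V$ be the span of the modular transforms of $\chi$, and let $d=\dim V$. The exponents of $V$ are $d$ of the $s_i$, one of which is $s_0$. By the valence formula for the Wronskian, as in [17], their sum is at most $d(d-1)/12$. Since $s_0>0$ and $\sigma>1/6$, we must have $d\ge3$.

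Let $x$ be the reciprocal of the modular $j$-invariant, and write $\chi=x^{s_0}f(x)$. The coefficients of $f$ are rational, with common denominators growing at most geometrically. Also, $f$ converges near zero and satisfies a linear differential equation over $\mathbb Q(x)$. Thus $f$ is a $G$-function. By the theorems of Chudnovsky and Katz, its minimal operator has rational exponents [18]. (See [19] for related rationality arguments.) So three of the $s_i$ are rational, and hence all four are.

The first inequality in (2.12) says that $s_1\le(1-s_0)/3$, which holds because $s_1$ is the smallest root.

For the others, regard $W/U$ as a function on the triangle
$$s_1+s_2+s_3=1-s_0,\qquad s_1,s_2,s_3\ge\tfrac16-s_0.$$
There $s_i\le s_0+\frac23$, so every factor of $U$ is positive. The function vanishes on the boundary and is positive in the interior, where our roots lie. By (2.14), at fixed $s_1$ it increases strictly with $X$, and $X$ is largest when $s_2=s_3$. By symmetry, the maximum is at $s_1=s_2=s_3$. Therefore
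$$0<\frac WU\le\frac{(C+6)^3}{8(C+12)^3}.$$
Inserting this in (2.13) gives the bounds on $a_1$. ∎

**The finite algorithm.** Fix a rank $r$.

1. List the data allowed by (2.5) and (2.8), and compute $a$ and $c$ from (2.1).
2. Compute $L$ from (2.10) and (2.11). If $\sigma=\pm1/6$, compute $\chi$ as in the proof of (ii).
3. Apply (iii) where it holds, and then the integrality and unitarity tests of [1].

Every theory satisfying (A1)–(A4) appears in the resulting finite list. For $\sigma>-1/2$, each entry carries at most one Schur index. An entry with $\sigma\le-1/2$ requires $h\ge4r+12$. It carries at most one MDE, which fixes the index up to solutions with exponents in $s_0+\{2,3,\dots\}$.

For $\sigma>1/6$, the rank need not be an input. Indeed, (2.12) gives
$$C\le2\dim\mathfrak g+\tfrac{81}4,\qquad r<8a-4c\le\tfrac13(10c+4).$$
In this range, a given value of $\dim\mathfrak g$ therefore allows only finitely many Schur indices over all ranks together.

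## 3 An example at rank three

We look for all theories with CB dimensions $(\frac{10}9,\frac43,\frac{14}9)$, no continuous flavor symmetry and $h=0$ that satisfy (A1), (A2) and (A4). We assume nothing further about the strata.

Here $S=1$ and $8a-4c=5$. Proposition 1 gives $C\le18$, and $c\ge a$ gives $C\ge15$. Each $D_j$ lies in $\frac29\mathbb Z$. Each $b_j$ is an integer, because $h_j=0$ (Appendix A). So (2.1) leaves fourteen values,
$$C=\tfrac{136}9,\ \tfrac{138}9,\ \dots,\ \tfrac{162}9.$$
With $a_1=0$ and $\sigma=(30-C)/24$, equations (2.10) and (2.11) become
$$X=\frac{(C+12)(26-C)(34-C)}{24\,(370-17C)},\qquad(s_2-s_3)^2=\frac{-113C^3+3142C^2-25356C+60552}{576\,(370-17C)}.$$
By Proposition 3(iii), the last expression must be the square of a rational number.

Its numerator decreases on $[15,18]$ and is negative at $C=142/9$, which leaves three values. At $C=136/9$ the prime $509$ divides the denominator of $X$ exactly once, and at $C=140/9$ the prime $19$ does. The same then holds for $(s_2-s_3)^2$, so neither value gives a square.

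Only $C=46/3$ survives. It has $X=56/27$ and
$$(s_0,s_1,s_2,s_3)=\tfrac1{36}(23,-1,11,3).$$
These are the exponents of the $(2,9)$ Virasoro minimal model. So any such theory has the central charges and Schur index of the $(A_1,A_6)$ Argyres–Douglas theory [3].

## 4 Rank two

### 4.1 A sharper bound

**Proposition 4.** *Assume (A1) and (A2) with $r=2$. If the generic abelian surface over the CB is not a polarized product of elliptic curves, then*
$$12c\le10(\Delta_1+\Delta_2)-16+h.\tag{4.1}$$

*Proof.* Let $\Theta$ be the product of the ten even theta constants [20]. It has weight five and vanishes exactly on products of elliptic curves. It transforms with a character of order two, which equals $-1$ on every transvection $x\mapsto x+\langle x,\gamma\rangle\gamma$ with $\gamma$ primitive.

Repeat the proof of Proposition 1 with Igusa's cusp form $F=\Theta^2$, which has $k=10$ and $m=1$. We obtain
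$$\sum_j\nu_jD_j\le10S,\qquad\nu_j\ge e_j-2(1-1/\delta_j).$$
It suffices to show that $\nu_j\ge b_j$. By Appendix A this is immediate, except for $H_0,\dots,E_8$ and for $SU(2)$ with doublets only.

In those cases $b_j=e_j$. A generic mass deformation of the rank-one theory splits its singularity into $e_j$ singularities with one light hypermultiplet each. Each of their charges has Dirac pairing $\pm1$ with another, so it is primitive. The local monodromy therefore multiplies $\sqrt\Phi=\Theta J^{-5}$ by $(-1)^{e_j}$. Hence $\nu_j\equiv e_j\pmod2$. Since $\nu_j>e_j-2$, we get $\nu_j\ge e_j$. ∎

All five indecomposable known theories recovered in [1] saturate (4.1):

| | $D_1^{20}(E_8)$ | $USp(4)+6F$ | $D_2(SU(5))$ | $(A_1,D_5)$ | $(A_1,A_4)$ |
|---|---|---|---|---|---|
| $\Delta_1+\Delta_2$ | $14$ | $6$ | $4$ | $14/5$ | $18/7$ |
| $12c$ | $124$ | $44$ | $24$ | $12$ | $68/7$ |

The sixth theory, $H_0\times H_0$, saturates (1.1).

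### 4.2 The candidate $\mathcal T_7$

This candidate has CB coordinates $(u,v)$ of dimensions $(4,5)$ and flavor algebra $\mathfrak{su}(8)_{10}\oplus\mathfrak u(1)$. It has two strata, both carrying $U(1)$ theories. On $v=0$ there are eight hypermultiplets of equal charge, and on $u^5=v^4$ there is one hypermultiplet. Whatever the charges are, the ratio $n_1/n_2$ of the two one-loop coefficients is $8$ times a rational square. The next result therefore excludes $\mathcal T_7$.

**Proposition 5.** *Assume (A1) and (A2), with CB dimensions $(4,5)$. Suppose the only strata are $v=0$ and $u^5=v^4$, and that they carry $U(1)$ theories with coefficients $n_1$ and $n_2$. Then $n_1/n_2$ is $10$ times a rational square.*

The monodromy is hypergeometric in the sense of [11,21]. We compute the invariant we need directly.

*Proof.* Where $uv\ne0$, use the coordinates $y=v/u$ and $z=u^5/v^4$, so that $u=zy^4$ and $v=zy^5$. Every period is $y$ times a function of $z$. The monodromy therefore comes from the $z$-line with $0,1,\infty$ removed.

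Let $A$ and $T$ be the monodromies around $z=0$ and $z=1$, and let $B=AT$ be the monodromy around both. A loop around $v=0$ winds four times around $z=\infty$. Hence there are nonzero integral vectors $\beta,\gamma$ with
$$Tx=x+k\langle x,\beta\rangle\beta,\qquad B^4x=x+n\langle x,\gamma\rangle\gamma,\qquad k=\pm n_2,\quad n=\pm n_1.$$

We first find the characteristic polynomials. The locus $u=0$ is regular, so near $z=0$ the period vector is $yz^{1/5}$ times a non-vanishing holomorphic function of $z^{1/5}$. Thus $A$ has order five. As it is an integral $4\times4$ matrix,
$$\det(\lambda-A)=\lambda^4+\lambda^3+\lambda^2+\lambda+1.$$

Since $B$ commutes with $B^4$, it preserves the line through $\gamma$. The period of $\gamma$ vanishes linearly on $v=0$. By homogeneity it equals $\kappa y\,(1+O(z^{-1/4}))$ for a constant $\kappa\ne0$. So $B\gamma=\gamma$.

Every eigenvalue $\lambda$ of $B$ satisfies $\lambda^4=1$. For these values $\lambda-A$ is invertible, and $B-A$ has rank one. So each eigenspace of $B$ is a line. Since $B^4-1$ has rank one, $B$ has a single non-trivial Jordan block, of size two and eigenvalue $1$. The other two eigenvalues are distinct and have product $1$, so they are $\pm i$.

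Now set $w(\lambda)=(\lambda-A)^{-1}A\beta$. The determinant formula for a rank-one perturbation gives
$$f(\lambda):=1-k\langle w(\lambda),\beta\rangle=\frac{\det(\lambda-B)}{\det(\lambda-A)}=\frac{(\lambda-1)^2(\lambda^2+1)}{\lambda^4+\lambda^3+\lambda^2+\lambda+1},$$
and direct substitution gives
$$(\lambda-B)\,w(\lambda)=f(\lambda)A\beta.\tag{4.2}$$
The vectors $w_0=w(1)$ and $w_1=\frac{dw}{d\lambda}(1)$ are rational. By (4.2), $Bw_0=w_0$ and $Bw_1=w_1+w_0$. In particular, $\gamma=\xi w_0$ with $\xi\in\mathbb Q$.

From $w_0=A(w_0+\beta)$ and $f(1)=0$ we get $\langle A\beta,w_0\rangle=\langle\beta,w_0\rangle=-1/k$. Pair (4.2) with $w_0$, using that $B$ is symplectic and fixes $w_0$. The result is
$$(\lambda-1)\langle w(\lambda),w_0\rangle=-\frac{f(\lambda)}k,\qquad\text{so}\qquad\langle w_1,w_0\rangle=-\frac2{5k}.$$
Finally,
$$4w_0=(B^4-1)w_1=n\xi^2\langle w_1,w_0\rangle w_0,$$
so $n\xi^2=-10k$. Since $n_1$ and $n_2$ are positive, this proves the claim. ∎

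The value $10$ agrees with the known $\mathfrak{su}(10)_{10}$ theory, which has CB dimensions $(4,5)$ [22].

### 4.3 The candidate $\mathcal T_8$

This candidate has CB dimensions $(\frac65,\frac65)$, central charges $(a,c)=(\frac{43}{60},\frac{11}{15})$ and $\mathfrak g=\mathfrak u(1)^2$. Here $12S/\Delta_{\min}=4$, so (2.8) forces $\operatorname{rank}\mathfrak g=0$. This excludes it.

There is a second proof that does not use (A3). It rests on two standard assumptions: that there are no interacting SCFTs of rank zero, as in [1], and that the Higgs chiral ring is the coordinate ring of the Higgs branch [3].

**Proposition 6.** *Under these assumptions, an SCFT with $(a,c)=(\frac{43}{60},\frac{11}{15})$ has no continuous flavor symmetry.*

*Proof.* A moment map would be a non-constant function on the Higgs branch, so there would be a Higgs vacuum away from the origin. In that vacuum $U(1)_r$ is unbroken, and anomaly matching preserves $24(c-a)=\frac25$. The central charge $a$ strictly decreases [23]. So the additive quantity $n_v=8a-4c$ is less than $\frac{14}5$ in the IR.

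A free vector multiplet has $n_v=1$ and a free hypermultiplet has $n_v=0$. By (2.1), an interacting factor has $n_v=\sum_i(2\Delta_i-1)$. This exceeds $3$ at rank three or more. It is at least $\frac{14}5$ at rank two, by the list of allowed pairs in Appendix B of [1], and at least $\frac75$ at rank one.

So the IR theory has at most one interacting factor, of rank one and with $\Delta<\frac{19}{10}$. This factor is $H_0$, $H_1$ or $H_2$, for which $24(c-a)=\frac15,1,2$ respectively. Free multiplets contribute integers. The total is therefore $0$ or $\frac15$ modulo one, and cannot equal $\frac25$. ∎

Of the fifteen candidates in [1], exactly the six known theories remain.

## 5 Outlook

We have shown that the order-four search is finite, but we have not carried out the full enumeration. In particular, we do not claim that the six theories exhaust rank two.

The scan of [1] set aside most theories with a CB operator of dimension two, and at least one of those belongs on the list. The $\mathcal N=4$ $SU(3)$ theory has $\chi=(1-E_2)/24$, which solves the MDE with $\alpha_1=\alpha_2=\alpha_3=0$ [3]. With $a=c=2$ and $a_1=3$, it saturates both non-strict inequalities in (2.12).

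Propositions 1 and 2 make no reference to an MDE, so they also apply to twisted equations and to higher orders. There the Coulomb data need not determine the equation, and further Fourier coefficients would have to be bounded. The case $c<a$ needs a similar extra input, since the rule of [1] then fixes a root only modulo an integer.

## Appendix A Rank-one inequalities

We verify (2.4), together with the following refinements used in the text.

* (a) We have $h_j\le e_j-b_j$, except possibly for the $\mathfrak{sp}(10)$ SCFT and for $SU(2)$ with four or more hypermultiplets of integer spin.
* (b) We have $b_j\le e_j-2(1-1/\delta_j)$, except for $H_0,\dots,E_8$ and for $SU(2)$ with only doublets of primitive charge. In these exceptional cases $b_j=e_j$.
* (c) If $h_j=0$, then $b_j$ is an integer.

We drop the index $j$.

**SCFTs.** Here $e=12(1-1/\delta)$. Table 1 of [1] gives the following values.

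| $\delta$ | $\frac65$ | $\frac43$ | $\frac32$ | $2$ | $3$ | $4$ | $6$ |
|---|---|---|---|---|---|---|---|
| $e$ | $2$ | $3$ | $4$ | $6$ | $8$ | $9$ | $10$ |
| theory with $b=e$ | $H_0$ | $H_1$ | $H_2$ | $D_4$ | $E_6$ | $E_7$ | $E_8$ |
| other values of $b$ | | | | $3$ | $5,4$ | $6,5,\frac92$ | $7,6,\frac{11}2$ |

The theories with $b=e$ have $h=0$. The others have $b\le5e/6$ and $1\le h\le5$. They all satisfy $h\le e-b$, except for the $\mathfrak{sp}(10)$ theory, where $(e,b,h)=(10,7,5)$. The flavor rank never exceeds $e-2$, so $\rho\le e$.

**$U(1)$ theories.** Let there be $N$ hypermultiplets, whose charges are nonzero integer multiples $q_l$ of a primitive vector. Then $\delta=1$, $h=0$, and
$$\rho\le N=b\le\sum_lq_l^2=n=e.$$

**$SU(2)$ theories.** Here $\delta=2$ and $e=6+n$. Suppose that breaking to $U(1)$ leaves $N$ charged hypermultiplets, with nonzero weights $\mu_l\in\frac12\mathbb Z$. Then $12c=6+N+h$, so $b=2+N/2$.

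Each hypermultiplet of integer spin gives one neutral hypermultiplet and at least two charged ones, so $h\le N/2$. The flavor rank is also at most $N/2$, so $\rho\le b$. If $h=0$, the absence of a Witten anomaly makes $N$ even, which proves (c).

Let the charge of the $W$ boson be $w$ times a primitive vector. Since $t\propto\varphi^2$, the one-loop coefficient is
$$n=\frac{w^2}2\Big(\sum_l\mu_l^2-2\Big)>0.$$
If all spins are integers, then $n\ge N/2-1$, so $e-b\ge3$.

Otherwise $w$ is even. With $n_0=2\sum_l\mu_l^2-4\ge\frac12$, we then have
$$e-b=\Big(\frac{w^2}4-1\Big)n_0+\frac12\sum_l(4\mu_l^2-1)\ \ge\ 3h.$$
This vanishes when $w=2$ and all matter consists of doublets. In every other case it is at least $1$.

These estimates prove (2.4), (a) and (b). For both gauge groups, the formulas for $n$ also show that a bound on $e$ bounds the number of hypermultiplets and their charges.
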